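\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ovr}{\overline}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

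\title[Lipschitz stability for Serrin's problem]{Lipschitz stability for Serrin's problem\\
with $L^p$ deviations and no curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\ge0$ solve $\De u+f(u)=0$ in a bounded $C^1$ domain $\Om\subset\RR^N$, with $u=0$ and
$u_\nu>0$ on $\pa\Om$, where $f$ is any locally Lipschitz function. We prove that $\pa\Om$ lies
between two concentric spheres whose radii satisfy
$r_e-r_i\le C\,\|u_\nu-c\|_{L^p(\pa\Om)}$, for every $p>N-1$ and every constant $c$. Both the
linear rate and the range of $p$ are optimal. The geometry enters $C$ only through the diameter and
a parameter that excludes narrow necks, which equals $1$ for all convex domains. For general $f$,
the earlier estimates needed the Lipschitz seminorm of $u_\nu$ and uniform $C^{2,\al}$ bounds on
$\pa\Om$. The case $f(0)<0$ is included. We also treat $p\le N-1$, and raise the known $L^2$
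stability exponent of the torsion problem in $C^{2,\al}$ domains for $N\ge4$. The method of moving
planes is replaced by a Rellich-type inequality for the minimum of $u$ along segments.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded domain in $\RR^N$, $N\ge2$, with inward unit normal $\nu$, and let
$f:[0,+\infty)\to\RR$ be locally Lipschitz continuous. Serrin's overdetermined problem consists of
the conditions
\begin{gather}
\De u+f(u)=0\ \mbox{ and }\ u\ge0\ \mbox{ in }\Om,\qquad u=0\ \mbox{ on }\pa\Om,\label{pde}\\
u_\nu=c>0\ \mbox{ on }\pa\Om.\label{neumann}
\end{gather}
By the theorem of Serrin \cite{Se}, the only smooth domains that carry a positive solution are
balls. His proof uses moving planes. Weinberger \cite{We} found a proof by integral identities for
the {\it torsion problem} $f\equiv1$, and Brock \cite{Br2} one by continuous Steiner
symmetrization. For non-smooth domains, see \cite{FZ} and \cite{CWZ}.

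We are concerned with stability. Given a solution of \eqref{pde}, we look for concentric balls with
\begin{equation}\label{balls}
B_{r_i}\subset\Om\subset B_{r_e}
\end{equation}
such that $r_e-r_i$ is controlled by the failure of \eqref{neumann}.

For a general non-linearity, the known estimates come from the method of moving planes. Aftalion,
Busca and Reichel \cite{ABR} obtained a logarithmic bound in terms of $\|u_\nu-c\|_{C^1(\pa\Om)}$.
Ciraolo, Magnanini and Vespri \cite{CMV1} proved that
\begin{equation}\label{old}
r_e-r_i\le C\,[u_\nu]_{\pa\Om}^{\tau}
\end{equation}
for some $\tau\in(0,1)$, where $[\,\cdot\,]_{\pa\Om}$ is the Lipschitz seminorm. They assumed that
$f(0)\ge0$ and that $\Om$ is convex, or satisfies a cone condition on its maximal caps. In
\cite{CMV2}, the work closest to ours, the same authors obtained \eqref{old} with $\tau=1$ and
without convexity. In all these results the deviation involves a {\it derivative} of $u_\nu$, and
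$C$ depends on the $C^{2,\al}$ regularity of $\pa\Om$.

Weaker deviations have been treated for the torsion problem, by identities that are special to it.
After the H\"older estimate of \cite{BNST}, Feldman \cite{Fe} bounded the volume asymmetry of $\Om$
linearly by $\|u_\nu-c\|_{L^2(\pa\Om)}$. In terms of the same norm, Magnanini and Poggesi
\cite{MP1,MP2} bounded $r_e-r_i$ linearly for $N=2$, linearly up to a logarithm for $N=3$, and with
the exponent $4/(N+1)$ for $C^{2,\al}$ domains and $N\ge4$. Their constants depend on the radii of
touching spheres. Gilsbach and Onodera \cite{GO} proved linear estimates near the ball, in H\"older
norms. For a different perturbation of the torsion problem, in which $u_\nu$ is constant and $u$
oscillates on $\pa\Om$, Li, Xie and Yang \cite{LXY} have recently obtained a linear estimate for
planar convex domains without curvature bounds.

Our main result is Theorem \ref{th:main}. Here we state the special case that is easiest to compare
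with \eqref{old}. The diameter of $\Om$ is denoted by $d_\Om$.

\begin{theorem}\label{th:intro}
Let $\Om\subset\RR^N$ be a bounded convex domain of class $C^1$ and let $f$ be locally Lipschitz
continuous. Let $u\in C^2(\Om)\cap C^1(\ovr\Om)$ solve \eqref{pde}, with $u_\nu>0$ on $\pa\Om$.

Then \eqref{balls} holds for two concentric balls such that
\begin{equation}\label{new}
r_e-r_i\le C\,\Big(\max_{\pa\Om}u_\nu-\min_{\pa\Om}u_\nu\Big),
\end{equation}
where $C$ depends only on $N$, $f$, $d_\Om$, $\max_{\ovr\Om}u$ and $\min_{\pa\Om}u_\nu$.

Convexity can be replaced by the uniform interior sphere condition with radius $r_\Om$. In that
case $C$ also depends on $r_\Om$.
\end{theorem}

The oscillation of $u_\nu$ is at most $d_\Om[u_\nu]_{\pa\Om}$, so \eqref{new} contains \eqref{old}
with $\tau=1$. No derivative of $u_\nu$ appears in \eqref{new}, and for convex domains $C$ does not
depend on the smoothness of $\pa\Om$ at all. The sign of $f(0)$ is free, which answers the question
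recorded in \cite[Remark 2.5(c)]{CMV1}.

Theorem \ref{th:main} goes further. It applies to every domain without narrow necks and, given an
upper bound on $u_\nu$, it replaces the oscillation by $\|u_\nu-c\|_{L^p(\pa\Om)}$ for any $p>N-1$.
The linear estimate is false for $p\le N-1$ (Proposition \ref{prop:sharp}). In that range we obtain
non-linear rates, which for $p=2$, $N\ge4$ and $C^{2,\al}$ domains improve $4/(N+1)$ to
$(4+2\al)/(N+1+2\al)$ (Corollary \ref{cor:smooth}). To our knowledge, for $N\ge3$ even \eqref{new}
is new in the case $f\equiv1$. In one respect we obtain less than \cite{ABR,CMV1,CMV2,MP1,MP2}: a
step of the proof is by compactness, and so our constant is not explicit.

The central idea is to fix an {\it arbitrary} hyperplane $\pi$ and to study the minimum $v(x)$ of
$u$ on the segment that joins $x$ to its mirror image in $\pi$. This function is monotone in the
direction normal to $\pi$, and it has concave kinks where $u$ crosses its own reflection. In a
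Rellich identity for $v$ all kinks therefore contribute with the same sign, and their mass is
controlled by the $L^1$ deviation of $u_\nu$. The result is an {\it interior} estimate which is
already linear, and no Harnack chain has to reach the boundary. Pairing the endpoints of the chords
of the superlevel sets is Brock's idea \cite{Br1,Br2}, and our estimate can be read as a
quantitative form of his local symmetry.

Section \ref{sec:main} contains the main statement and an outline of its proof. The Rellich-type
inequality is proved in Section \ref{sec:rellich}. In Section \ref{sec:interior} we deduce from it
approximate symmetry away from the boundary. In Section \ref{sec:proof} we reach the boundary,
conclude the proof and discuss its sharpness.

\section{Domains without narrow necks and the main result}\label{sec:main}

Set $d(x)=\dist(x,\pa\Om)$ and let $0<\kappa\le1$. We call $\Om$ {\it $\kappa$-connected} if any two
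points $x,y\in\Om$ can be joined by a path in $\Om$ along which
$$
d\ge\kappa\,\min\{d(x),d(y)\}.
$$

\begin{prop}\label{prop:kappa}
A bounded $C^1$ domain $\Om$ is $\kappa$-connected in each of the following cases:
\begin{itemize}
\item[(a)] $\Om$ is convex and $\kappa=1$;
\item[(b)] $\Om$ satisfies the uniform interior sphere condition with radius $r_\Om$ and
$\kappa=r_\Om/d_\Om$;
\item[(c)] every point can be joined to a fixed point of $\Om$ by a path $\ga$ in $\Om$,
parametrized by arc length, with $d(\ga(t))\ge Jt$ (John's condition), and $\kappa=J/(1+J)$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a), $d$ is concave in $\Om$. In case (b), let $t=\kappa\min\{d(x),d(y)\}$, so that
$t<r_\Om$. A point with $d<t$ has a unique nearest point on $\pa\Om$. Pushing it along the normal
until $d=t$ defines a retraction of $\Om$ onto $\{d\ge t\}$, and we apply this retraction to any
path from $x$ to $y$. In case (c), on the path issuing from $x$ we have
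$d(\ga(t))\ge\max\{d(x)-t,Jt\}\ge\kappa\,d(x)$, and similarly for $y$.
\end{proof}

By (c), the Lipschitz character of $\Om$ is enough to control $\kappa$. We collect the remaining
data in one number $K\ge1$ such that
\begin{equation}\label{K}
d_\Om\le K,\qquad K^{-1}\le u_\nu\le K\ \mbox{ on }\pa\Om,\qquad
|f|\le K,\ \ \mathrm{Lip}(f)\le K\ \mbox{ on }[0,\max u].
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\pa\Om)$. Given $c\in\RR$ and $1\le p<\infty$, we set
$g=u_\nu-c$ and
\begin{equation}\label{deficit}
\psi(s)=\min\big\{\|g\|_\infty,\ s^{-\frac{N-1}{p}}\|g\|_p\big\},\qquad
\cE=\int_0^1\psi(s)\,ds.
\end{equation}

\begin{theorem}\label{th:main}
Let $\Om\subset\RR^N$ be a bounded $\kappa$-connected domain of class $C^1$. Let
$u\in C^2(\Om)\cap C^1(\ovr\Om)$ solve \eqref{pde} and assume \eqref{K}. Let $c\in\RR$ and
$1\le p<\infty$.

Then \eqref{balls} holds for two concentric balls with $r_e-r_i\le C\,\cE$, where $C$ depends only
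on $N$, $p$, $K$ and $\kappa$. In particular,
\begin{equation}\label{rates}
r_e-r_i\le C\begin{cases}
\|g\|_p&\mbox{if }p>N-1,\\[2pt]
\|g\|_p\,\big(1+\log^+(\|g\|_\infty/\|g\|_p)\big)&\mbox{if }p=N-1,\\[2pt]
\|g\|_p^{\frac{p}{N-1}}\,\|g\|_\infty^{1-\frac{p}{N-1}}&\mbox{if }p<N-1.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
(a) The $C^1$ regularity is only qualitative. To get \eqref{rates}, split the integral in
\eqref{deficit} at the point where the two entries of the minimum agree.

(b) Theorem \ref{th:intro} follows. If the oscillation of $u_\nu$ exceeds $1$, then \eqref{new}
holds with $C=d_\Om$. Otherwise $\max u_\nu\le1+\min u_\nu$, so $K$ is controlled by the data, and
we use Proposition \ref{prop:kappa} and $\cE\le\|g\|_\infty$ with $c=\min u_\nu$.

(c) The lower bound on $u_\nu$ cannot be dropped. As noted in \cite{ABR,CMV1}, small multiples of
the first Dirichlet eigenfunction of any smooth domain have small deviation.
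\end{remark}

The proof has three steps.
\begin{itemize}
\item[(I)] Near the endpoints of a chord of a superlevel set, $u$ is symmetric about the bisecting
hyperplane up to an error of order $\|g\|_1$ (Proposition \ref{prop:rellich} and Lemma
\ref{lm:local}).
\item[(II)] As $\|g\|_1\to0$, the domains converge to a ball. On a suitable inner sphere, the
oscillation of $u$ is then of order $\|g\|_1$ (Propositions \ref{prop:compact} and
\ref{prop:sphere}).
\item[(III)] This oscillation, together with $\cE$, controls $r_e-r_i$ linearly (Proposition
\ref{prop:shell}).
\end{itemize}

We make some reductions. Moving $c$ into $[\min u_\nu,\max u_\nu]$ decreases $|g|$. Replacing then
$u$, $f$, $K$ by $u/c$, $f(c\,\cdot)/c$, $K^2$, we may assume that $c=1$. We extend $u$ by zero
outside $\Om$. We redefine $f$ outside $[0,\max u]$ as a constant on each side, so that the bounds
in \eqref{K} hold on $\RR$. A triple $(\Om,u,f)$ normalized in this way that satisfies the
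assumptions of Theorem \ref{th:main}, except possibly $\kappa$-connectedness, is called
{\it admissible}. Unless otherwise stated, $C$ now denotes positive constants that depend only on
$N$, $p$ and $K$.

The next estimates are of a type familiar from free boundary problems (see \cite{AC}).

\begin{lm}\label{lm:basic}
For an admissible triple the following statements hold.
\begin{itemize}
\item[(i)] $u$ is Lipschitz continuous in $\RR^N$, with constant at most $C$.
\item[(ii)] $|\pa\Om|\le C$, and $|\pa\Om\cap B_s(x)|\le Cs^{N-1}$ for all $x$ and $s>0$.
\item[(iii)] If $\Om$ lies on one side of a hyperplane through $x_0\in\pa\Om$, then
$\max_{\ovr B_s(x_0)}u\ge s/C$ for $0<s\le1/C$.
\end{itemize}
\end{lm}

\begin{proof}
(i) The Newtonian potential of $f(u)\one_\Om$ is of class $C^1$, with gradient bounded by $C$. It
differs from $u$ by a harmonic function in $\Om$, whose gradient is largest on $\pa\Om$.

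(ii) Use $\int_{\pa\Om}u_\nu\varphi=\int_\Om(f(u)\varphi-\na u\cdot\na\varphi)$, first with
$\varphi=1$ and then, for $s\le1$, with a cut-off function between $B_s(x)$ and $B_{2s}(x)$.

(iii) Let $M$ be the maximum and $r=s/3$, and let $B_r(y)$ touch $\Om$ from outside at $x_0$. In
$B_2\setminus\ovr B_1$, let $\varphi_1$ be harmonic with values $0$ on $\pa B_1$ and $1$ on
$\pa B_2$, and let $\varphi_2$ solve $\De\varphi_2=-1$ with zero boundary values. By comparison,
$u(x)\le(M\varphi_1+Kr^2\varphi_2)((x-y)/r)$ in $\Om\cap B_{2r}(y)$. Both sides vanish at $x_0$, so
$K^{-1}\le u_\nu(x_0)\le C(M/r+r)$.
\end{proof}

We shall also use the deviation
\begin{equation}\label{delta}
\de=\int_{\pa\Om}|u_\nu^2-1|\,dS.
\end{equation}
By (ii) and the monotonicity of $\psi$, we have $\de\le C\psi(1)\le C\cE$. Finally, let
$F(t)=\int_0^tf$ and
$$
T=2\,\na u\otimes\na u-\big(|\na u|^2+1-2F(u)\big)I.
$$
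The identities of Rellich and Pohozaev are expressed by
\begin{equation}\label{stress}
\dv T=0\ \mbox{ in }\Om,\qquad T\nu=(u_\nu^2-1)\,\nu\ \mbox{ on }\pa\Om.
\end{equation}

\section{A Rellich inequality for minima along segments}\label{sec:rellich}

Let $(\Om,u,f)$ be admissible. Let $\pi$ be a hyperplane and $\cH$ one of the open half-spaces that
it bounds. We denote by $x^\pi$ the reflection of $x$ in $\pi$ and set $u^\pi(x)=u(x^\pi)$. Choose
coordinates $x=(s,y)\in\RR\times\RR^{N-1}$ with $\cH=\{s>0\}$, and define
\begin{equation}\label{v}
v(s,y)=\min_{|\theta|\le1}u(\theta s,y),\qquad (s,y)\in\cH.
\end{equation}
This function is Lipschitz continuous and $v_s\le0$.

Let $P=\{v>0\}$, an open subset of $\Om$. Near any point of $P$, the functions $u(\theta s,y)$ are
bounded in $C^2$ uniformly in $\theta$. Hence $v$ is, locally in $P$, the sum of a concave and a
smooth function. For such a function the distributional Hessian is a measure with non-positive
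singular part. By Alexandrov's theorem, there is a second order Taylor expansion at almost every
point, whose Hessian is the density of the absolutely continuous part (see \cite[Sections 6.3 and
6.4]{EG}). We can thus write
$$
\De v=\De_av\,dx-\si\ \mbox{ in }P,\qquad \De_av\in L^1_{\rm loc}(P),\quad\si\ge0\mbox{ singular}.
$$

\begin{prop}\label{prop:rellich}
Let $B$ be an open ball with $\ovr B\subset P$, and suppose that $v_s\le-\ga<0$ a.e.\ in $B$. Then
$$
\ga\,\si(B)\le\de.
$$
\end{prop}

\begin{proof}
Let $x=(s,y)\in P$ be a point where $v$ has a second order expansion. Let $\theta$ attain the
minimum in \eqref{v} and set $\hat x=(\theta s,y)$. Then $u(\theta\,\cdot,\cdot)$ touches $v$ from
above at $x$, and either $\theta^2=1$ or $u_s(\hat x)=0$. Hence
\begin{equation}\label{contact}
v(x)=u(\hat x),\qquad |v_s(x)|=|u_s(\hat x)|,\qquad\na_yv(x)=\na_yu(\hat x).
\end{equation}
If $v_s(x)\ne0$, then $\theta^2=1$ and so $\De_av(x)\le\De u(\hat x)=-f(v(x))$. Therefore
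\begin{equation}\label{sign}
v_s\,\big(\De_av+f(v)\big)\ge0\quad\mbox{a.e.\ in }P.
\end{equation}

For small $t,\tau>0$, take smooth non-decreasing functions $\chi$ and $\zeta$ on $\RR$ that pass
from $0$ to $1$ in $[t,2t]$ and in $[\tau,2\tau]$, respectively. Set $F_\chi(r)=\int_0^r\chi f$ and
$$
Y[\phi]=\chi(\phi)\big(2\phi_s\na\phi-(|\na\phi|^2+1)\,e_1\big)+2F_\chi(\phi)\,e_1.
$$
For smooth $\phi$, a computation gives
\begin{equation}\label{divY}
\dv Y[\phi]=2\chi(\phi)\,\phi_s\big(\De\phi+f(\phi)\big)+\chi'(\phi)\,\phi_s\big(|\na\phi|^2-1\big).
\end{equation}
We take for $\phi$ a standard mollification $v^j$ of $v$, multiply by $\zeta(s)$ and integrate. For
large $j$ the field $\zeta Y[v^j]$ is supported in the compact subset $\{s\ge\tau,\ v\ge t/2\}$ of
$P$. There $\De v^j=(\De_av)^j-\si^j$ and $v^j_s\le0$, so that
\begin{multline*}
2\int\zeta\chi(v^j)|v^j_s|\,\si^j+2\int\zeta\chi(v^j)\,v^j_s\big((\De_av)^j+f(v^j)\big)\\
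=-\int\zeta'\,Y_1[v^j]+\int\zeta\chi'(v^j)|v^j_s|\big(|\na v^j|^2-1\big).
\end{multline*}
Let $j\to\infty$. The first integrand is non-negative, and for small $t$ and $\tau$ the lower limit
of the first term is at least $2\ga\,\si(B)$. The other terms converge, because $\na v^j\to\na v$
boundedly a.e.\ and $(\De_av)^j\to\De_av$ in $L^1_{\rm loc}(P)$. By \eqref{sign},
\begin{equation}\label{two-terms}
2\ga\,\si(B)\le-\int_\cH\zeta'\,Y_1[v]+\int_\cH\chi'(v)|v_s|\big(|\na v|^2-1\big)^+.
\end{equation}
We show that each term on the right is at most $\de$ in the limit $\tau\to0$, followed by $t\to0$.

We have $Y_1[\phi]=\chi(\phi)(\phi_s^2-|\na_y\phi|^2-1)+2F_\chi(\phi)$. By \eqref{contact},
$Y_1[v](x)=Y_1[u](\hat x)$, and $Y_1[u]$ is continuous with compact support. So the first term tends
to $-\int_\pi Y_1[u]$ as $\tau\to0$. As $t\to0$, this tends to
$$
-\int_{\pi\cap\{u>0\}}T_{11}\le-\int_{\pi\cap\Om}T_{11}\le\de.
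$$
The first inequality holds because $\na u=0$, and hence $T_{11}=-1$, at the zeros of $u$ in $\Om$.
The second follows from \eqref{stress} and the divergence theorem for $Te_1$ in $\Om\cap\cH$.

For the second term, let $M_t(y)$ be the maximum of $(|\na u|^2-1)^+$ over the points
$(s,y)\in\ovr\Om$, $s\in\RR$, at which $u\le2t$, or $0$ if there is no such point. Since $v$ is
monotone in $s$, we have $\int_0^\infty\chi'(v)|v_s|\,ds\le1$. By \eqref{contact}, the term is then
at most $\int M_t\,dy$. As $t\downarrow0$, $M_t$ decreases to $M_0$. Interior zeros of $u$ do not
contribute to $M_0$, and the area formula gives
$$
\int M_0\,dy\le\int\sum_{s:\,(s,y)\in\pa\Om}|u_\nu^2-1|(s,y)\,dy\le\de.\qedhere
$$
\end{proof}

We now turn the bound on $\si$ into a pointwise bound.

\begin{lm}\label{lm:local}
In Proposition \ref{prop:rellich}, let $B=B_r(b)$ with $Kr^2\le1$. Suppose also that
$v=\min\{u,u^\pi\}$ in $B$ and that $u(b)=u^\pi(b)$. Then $w=u-u^\pi$ satisfies
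$$
\sup_{B_{r/2}(b)}|w|+r\,|\na w(b)|\le C\,r^{2-N}\de/\ga.
$$
\end{lm}

\begin{proof}
In $B$ we have $Lw:=\De w+qw=0$, where $q$ is a difference quotient of $f$ and $|q|\le K$. As
$Kr^2\le1$, the operator $-L$ is coercive on $H^1_0(B)$ and obeys the maximum principle.

At almost every point of $\{v=u\}$ the Taylor expansions of $v$ and $u$ agree, and the same is true
of $u^\pi$. So $\De_av=-f(v)$ a.e.\ in $B$. Since $w^+=u-v$ and $w^-=u^\pi-v$, it follows that
$$
Lw^+=Lw^-=\si\quad\mbox{in }B.
$$
Let $h_\pm\ge0$ solve $Lh_\pm=0$ in $B$ with $h_\pm=w^\pm$ on $\pa B$. By uniqueness, $h_+-h_-=w$.
Hence $\Psi=\min\{h_+,h_-\}=h_+-w^+$ belongs to $H^1_0(B)$ and satisfies $-L\Psi=\si$. Testing with
$r^2-|x-b|^2$ gives
$$
(2N-1)\int_B\Psi\le r^2\si(B).
$$
Now $h_+(b)=h_-(b)$, because $w(b)=0$. By Harnack's inequality \cite[Theorem 8.20]{GT}, both
$h_+$ and $h_-$, and thus $\Psi$, are comparable to this common value in $B_{r/2}(b)$. Therefore
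$|w|\le h_++h_-\le Cr^{2-N}\si(B)$ in $B_{r/2}(b)$. We conclude by the interior gradient estimate
and Proposition \ref{prop:rellich}.
\end{proof}

\section{Approximate symmetry away from the boundary}\label{sec:interior}

In this section $(\Om_k,u_k,f_k)$ is a sequence of admissible triples, with the same $K$, whose
deviations \eqref{delta} satisfy $\de_k\to0$. By Lemma \ref{lm:basic}(i), after translations and
passing to a subsequence, the $\Om_k$ lie in a fixed ball and $u_k\to u$, $f_k\to f$ uniformly. By
interior estimates, $u_k\to u$ in $C^2_{\rm loc}(\{u>0\})$ and $\De u+f(u)=0$ in $\{u>0\}$.

We say that a segment $[a,b]$, with direction $\omega=(b-a)/|b-a|$, is a {\it transversal chord} if
$$
u(a)=u(b)>0,\qquad u>u(a)\ \mbox{ on }(a,b),\qquad u_\omega(a)>0>u_\omega(b).
$$

\begin{lm}\label{lm:chord}
Let $[a,b]$ be a transversal chord. Let $a_k\to a$ and $b_k\to b$ with $u_k(a_k)=u_k(b_k)$, let
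$\pi_k$ be the hyperplane that bisects $[a_k,b_k]$ orthogonally, and set $w_k=u_k-u_k^{\pi_k}$. Then
there are $r,M>0$ such that, for large $k$,
$$
\sup_{B_{r/2}(b_k)}|w_k|+|\na w_k(b_k)|\le M\de_k.
$$
\end{lm}

\begin{proof}
Choose $\ga>0$ and disjoint closed balls in $\{u>0\}$, centered at $a$ and $b$, on which
$u_\omega\ge2\ga$ and $u_\omega\le-2\ga$, respectively. On the rest of the chord, $u-u(a)$ has a
positive infimum. Let $r$ be small, $k$ large and $x\in\ovr B_r(b_k)$. Along the segment from
$x^{\pi_k}$ to $x$, the function $u_k$ is then positive, has slope at least $\ga$ in the first ball
and at most $-\ga$ in the second, and elsewhere exceeds its values at the endpoints. So the function
\eqref{v} built from $u_k$ and $\pi_k$, on the side of $b_k$, equals $\min\{u_k,u_k^{\pi_k}\}$ in
$B_r(b_k)$ and satisfies $v_s\le-\ga$ there. Lemma \ref{lm:local} applies.
\end{proof}

\begin{prop}\label{prop:compact}
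\begin{itemize}
\item[(i)] The set $\{u>0\}$ is a non-empty finite union of disjoint balls, with radii at least
$N/K$. In each ball, $u$ is a radial non-increasing solution of \eqref{pde}--\eqref{neumann} with
$c=1$. Moreover, $\one_{\Om_k}\to\one_{\{u>0\}}$ in $L^1$.
\item[(ii)] If all the $\Om_k$ are $\kappa$-connected, then there is only one ball.
\item[(iii)] If there is only one ball, then every neighborhood of its boundary contains $\pa\Om_k$
for large $k$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $D$ be a component of $\{u>0\}$ and let $[a,b]\subset D$ be a transversal chord, with
bisecting hyperplane $\pi$. By transversality there are $b_k\to b$ with $u_k(b_k)=u_k(a)$. Lemma
\ref{lm:chord} then shows that $u=u^\pi$ near $b$. A solution of $|\De w|\le K|w|$ in a connected
open set that vanishes on an open subset vanishes identically \cite{Ar}. So $u=u^\pi$ in the
component $E$ of $D\cap D^\pi$ that contains $b$. If $x\in\ovr E\cap D$, then $u(x^\pi)=u(x)>0$ and
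$x^\pi\in\ovr D$; thus $x^\pi\in D$ and $x\in E$. Hence $E=D$. It follows that $u\one_D$ is
symmetric about $\pi$, and in particular $\pi$ contains the barycenter $\cO$ of $D$.

Take a line through a point $x_0\in D$. By Sard's lemma, almost every $t\in(0,u(x_0))$ is a regular
value of the restriction of $u$ to the line. For such $t$, the component of $\{u>t\}$ in the line
that contains $x_0$ is the interior of a transversal chord. So there are transversal chords in every
direction, and $u\one_D=U(|x-\cO|)$ for some function $U$. If $U(r_1)<U(r_2)$ with $r_1<r_2$, the
same construction on a line through $\cO$, with $U(r_1)<t<U(r_2)$, gives a transversal chord whose
bisecting hyperplane misses $\cO$. This is impossible. Hence $U$ is non-increasing and $D$ is a
ball.

Let $B^j$ be the components of $\{u>0\}$. By the radial equation, $u\in C^2(\ovr{B^j})$; let
$c_j\ge0$ be its normal derivative on $\pa B^j$. To find $c_j$ we pass to the limit in
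\eqref{stress}, as in Weiss's treatment of singular limits \cite{Ws}. We have
$$
\int_{\{u_k<t\}}|\na u_k|^2=\int_{\Om_k}f_k(u_k)\min\{u_k,t\}\le Ct\quad\mbox{for all }t>0.
$$
So $\na u_k\to0$ in $L^2(\{u=0\})$, and by dominated convergence in $\{u>0\}$ we get
$\na u_k\to\na u$ in $L^2(\RR^N)$. Let $\Theta$ be any weak$^*$ limit point of $\one_{\Om_k}$ and
let $X$ be a smooth vector field. By \eqref{stress}, $\int_{\Om_k}T_k:DX\to0$. Therefore
$$
\int\Theta\dv X=\lim_k\int_{\Om_k}(T_k+I):DX=\sum_j\int_{B^j}(T+I):DX=\sum_jc_j^2\int_{B^j}\dv X.
$$
Every smooth function is a divergence, so $\Theta=\sum_jc_j^2\one_{B^j}$. On the other hand,
$\one_{\Om_k}\to1$ pointwise in $B^j$. Thus $c_j=1$, $\Theta=\one_{\{u>0\}}$, and the convergence
holds in $L^1$.

From $|\pa B^j|=\int_{B^j}f(u)\le K|B^j|$ we get the bound on the radii, and so the balls are
finitely many. There is at least one, since $\max u_k\ge1/C$ by Lemma \ref{lm:basic}(iii).

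(ii) Suppose that there are two balls $B^1$ and $B^2$. For large $k$ their centers are at distance
at least $1/K$ from $\pa\Om_k$. They are joined by a path in $\Om_k$ that keeps distance $\kappa/K$
from $\pa\Om_k$, and this path crosses $\pa B^1$. Along a subsequence, $\Om_k$ then contains a fixed
ball centered on $\pa B^1$. By (i), the closures of the $B^j$ cover this ball. That is impossible,
because for $j\ne1$ each of them meets $\pa B^1$ in at most one point.

(iii) Let the ball be $B_R(0)$. Its compact subsets lie in $\Om_k$ for large $k$. Let $x_k$ be a
point of $\ovr\Om_k$ farthest from $0$, and let $x$ be a limit point of $(x_k)$. By Lemma
\ref{lm:basic}(iii), $\max_{\ovr B_s(x)}u\ge s/C$ for all small $s$. Hence $|x|\le R$.
\end{proof}

\begin{prop}\label{prop:sphere}
Suppose that $\{u>0\}=B_R(0)$ and $u=U(|x|)$. Let $\rho\in(0,R)$ satisfy $U'(\rho)<0$. Then there are
$\cO_k\to0$, $\rho_k\to\rho$ and $M>0$ such that, for large $k$,
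$$
\osc_{\pa B_{\rho_k}(\cO_k)}u_k\le M\de_k.
$$
\end{prop}

\begin{proof}
In this proof, $O(\de_k)$ denotes quantities bounded, for large $k$, by $\de_k$ times a constant
independent of $k$ and of the points involved. The level sets $S_k=\{u_k=U(\rho)\}$ converge to
$\pa B_\rho$ in the Hausdorff distance. The normals $n=-\na u_k/|\na u_k|$ satisfy
$n(x)-x/\rho\to0$ uniformly on $S_k$.

Let $a,b\in S_k$ with $|a-b|\ge\rho/2$, and let $\pi$ be their bisecting hyperplane. Then
$\na u_k(b)-\na u_k^\pi(b)=O(\de_k)$. Otherwise we could pass to a subsequence of pairs that
violate this bound and converge to the endpoints of a chord of $\pa B_\rho$. Every such chord is
transversal, and this contradicts Lemma \ref{lm:chord}.

The vector $\na u_k^\pi(b)$ has the same length as $\na u_k(a)$, and differs from it by a multiple
of $b-a$. Consequently,
\begin{equation}\label{normals}
n(b)-n(a)=\la_{ab}\,(b-a)+O(\de_k),\qquad\la_{ab}=\frac{(n(b)-n(a))\cdot(b-a)}{|b-a|^2}.
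\end{equation}
If $a,b,x\in S_k$ have mutual distances at least $\rho/2$, we add \eqref{normals} around the
triangle and find
$$
(\la_{ab}-\la_{ax})(b-a)+(\la_{bx}-\la_{ax})(x-b)=O(\de_k).
$$
Three distinct points of a sphere are never collinear, so by compactness $b-a$ and $x-b$ are
uniformly linearly independent for large $k$. Hence $\la_{ab}$, $\la_{ax}$ and $\la_{bx}$ differ by
$O(\de_k)$.

Choose $a_1,a_2,a_3\in S_k$ converging to the vertices of an equilateral triangle inscribed in a
great circle of $\pa B_\rho$. Set $\rho_k=1/\la_{a_1a_2}$ and $\cO_k=a_1-\rho_k\,n(a_1)$, so that
$\rho_k\to\rho$ and $\cO_k\to0$. Every $x\in S_k$ is at distance at least $\rho/2$ from two of the
three points. If $a_i$ is one of these two, then $\la_{a_ix}=1/\rho_k+O(\de_k)$. By \eqref{normals},
$$
n(x)=\frac{x-\cO_k}{\rho_k}+O(\de_k),\quad\mbox{and so}\quad|x-\cO_k|=\rho_k+O(\de_k).
$$
Since $u_k(\cO_k)>U(\rho)$, every ray from $\cO_k$ meets $S_k$. Lemma \ref{lm:basic}(i) now gives
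$u_k=U(\rho)+O(\de_k)$ on $\pa B_{\rho_k}(\cO_k)$.
\end{proof}

\section{Stability up to the boundary: conclusion of the proof}\label{sec:proof}

It remains to cross the thin shell between the inner sphere and $\pa\Om$. We do not know that
$\pa\Om$ is a graph over the sphere, so we do not linearize the problem. We work instead at the two
points where $\pa\Om$ touches the inscribed and the circumscribed sphere.

\begin{prop}\label{prop:shell}
There are $\ell_0,C>0$, depending only on $N$, $p$ and $K$, with the following property. Let
$(\Om,u,f)$ be admissible with $0\in\Om$, let $\rho\ge1/K$, and set
$$
r_i=\min_{\pa\Om}|x|,\quad r_e=\max_{\pa\Om}|x|,\quad h=r_e-r_i,\quad\ell=r_i-\rho,\quad
\ep=\osc_{\pa B_\rho}u.
$$
If $0<\ell\le\ell_0$, $h\le\ell/4$ and $\ep\le\ell^2$, then $h\le C\,(\ep+\cE)$.
\end{prop}

\begin{proof}
We may assume $h>0$, and we decrease $\ell_0$ whenever needed. Write $r=|x|$. Let $V(r)$ be the
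radial solution of $\De V+f(V)=0$ for $\rho\le r\le r_e$ with $V(r_i)=0$ and $V'(r_i)=-1$. Then
$|V|+|V'+1|\le C|r-r_i|$. Set
$$
D=\Om\setminus\ovr B_\rho,\qquad w=u-V,\qquad m=\min_{\pa B_\rho}w,\qquad\eta=h+\sup_D|w|.
$$
By Lemma \ref{lm:basic}(i), $u\le C\ell$ in $D$ and $\eta\le C\ell$. We have $|\De w|\le K\eta$ in
$D$, $|w|\le Ch$ on $\pa\Om$ and $|w|\le|m|+\ep$ on $\pa B_\rho$. The maximum principle for
$\pm w-K\eta\,(r_e^2-r^2)/(2N)$ gives
\begin{equation}\label{A}
\eta\le C\,(|m|+h+\ep+\ell\eta).
\end{equation}
We shall prove that, for some $\vartheta\in[1/2,1]$,
\begin{align}
m&\le C\,(\ep+\cE+\ell\eta),\label{B}\\
h/C&\le\vartheta m+C\,(\ep+\cE+\ell\eta).\label{C}
\end{align}
Together these give $|m|+h\le C(\ep+\cE+\ell\eta)$. By \eqref{A} the same bound holds for $\eta$,
and the term $C\ell\eta$ can be absorbed if $\ell_0$ is small. The proposition then follows.

\medskip
{\it Proof of \eqref{B}.} In the annulus $\{\rho<r<\rho+1\}$, let $w_1$ solve
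$\De w_1=\one_D\De w$ with zero boundary values. Let $w_2$ be harmonic there, equal to $w-m$ on
$\pa B_\rho$ and to $0$ on $\pa B_{\rho+1}$. Set $\rho_1=\rho+\ell/4$ and $\rho_2=\rho+3\ell/4$. By
standard estimates, $w_1$ is of class $C^1$ and
$$
|\na w_1|\le C\eta,\qquad0\le w_2\le\ep,\qquad|\na w_2|\le C\ep/\ell\ \mbox{ for }\rho_1\le r\le r_e.
$$
The function $w_0=w-m-w_1-w_2$ is harmonic in $D$ and vanishes on $\pa B_\rho$. Hence
$z=-x\cdot\na w_0$ is harmonic in $D$, smooth up to $\pa B_\rho$ and continuous up to $\pa\Om$. Let
$\beta=\eta+\ep/\ell$, and note that $\beta\le C\ell$. In $\ovr\Om\setminus B_{\rho_1}$ we have
$|z/r+u_r-V'|\le C\beta$. Therefore, for a constant $C_1$,
\begin{equation}\label{z}
z\le K|g|+C_1\beta\ \mbox{ on }\pa\Om,\qquad|\na u|\ge\tfrac12\ \mbox{ on }\{z\ge0,\ r\ge\rho_1\}.
\end{equation}

Since $w_0=0$ on $\pa B_\rho$, Laplace's equation gives $\pa_r(r^{N-2}z)=0$ there. As a quotient of
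harmonic functions, $r^{N-2}z$ solves an elliptic equation with no term of order zero. By Hopf's
lemma, its maximum over $\{\rho\le r\le\rho_2\}$ is attained on $\pa B_{\rho_2}$. Thus
\begin{equation}\label{mu}
\mu:=\max_{\rho\le r\le\rho_2}z^+\le\tfrac32\max_{\pa B_{\rho_2}}z^+.
\end{equation}
Let $H$ be the radial harmonic function equal to $1$ on $\pa B_{\rho_1}$ and to $0$ on
$\pa B_{r_e}$. It is convex in $r$ and $h\le\ell/4$, so $H\le1/2$ on $\pa B_{\rho_2}$. Define
$$
Z=(z-C_1\beta-\mu H)^+\ \mbox{ in }\ovr\Om\setminus B_{\rho_1},\qquad Z=0\ \mbox{ in }B_{\rho_1}.
$$
Then $Z$ is continuous in $\ovr\Om$, and locally Lipschitz and subharmonic in $\Om$; so is $Z^p$. By
\eqref{z}, $Z\le K|g|$ on $\pa\Om$ and $|\na u|\ge1/2$ on the support of $Z$.

For $0<\tau<t\le1/(8K)$, the function $\phi=(e^{-\tau/t}-e^{-u/t})^+$ has compact support in $\Om$.
At the points of the support of $Z$ where $u>\tau$,
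$$
-\De\phi=e^{-u/t}\Big(\frac{|\na u|^2}{t^2}+\frac{f(u)}{t}\Big)\ge\frac{e^{-u/t}}{8t^2}.
$$
Subharmonicity gives $\int\na(Z^p)\cdot\na\phi\le0$. The set $\{u=\tau\}$ is a regular hypersurface
near the support of $Z$, and an integration by parts yields
$$
\frac1{8t^2}\int_{\{u>\tau\}}Z^pe^{-u/t}\,dx\le\frac1t\int_{\{u=\tau\}}Z^p\,|\na u|\,dS.
$$
Let $\tau\to0$. Interior zeros of $u$ are critical points, and so lie outside the support of $Z$.
Near $\pa\Om$, the surfaces $\{u=\tau\}$ converge to $\pa\Om$ in $C^1$, because $u_\nu>0$. We obtain
$$
\int_{\Om\cap\{u\le t\}}Z^p\,dx\le C\,t\,\|g\|_p^p.
$$
We combine this with the mean value inequality for $Z^p$, and with the bound $Z\le K\|g\|_\infty$
given by the maximum principle. For $s\le\ell$, we get
\begin{equation}\label{Zpoint}
Z(x)\le C\psi(s)\quad\mbox{whenever }B_s(x)\subset\Om\mbox{ and }u\le Cs\mbox{ in }B_s(x).
\end{equation}

This applies to every $x\in\pa B_{\rho_2}$ with $s=\ell/4$. By \eqref{mu},
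$\mu\le\frac32\big(C_1\beta+\frac\mu2+C\psi(\ell/4)\big)$, that is,
$\mu\le C(\beta+\psi(\ell/4))$.

Now let $x_i\in\pa\Om\cap\pa B_{r_i}$ and $x(s)=(1-s/r_i)\,x_i$. Since $u(x_i)=0$, \eqref{Zpoint}
applies to the ball $B_s(x(s))$. We use it for $s\le\ell/4$, and we use $z\le\mu$ for larger $s$.
This gives
$$
z(x(s))\le C\big(\beta+\psi(s/4)\big)\quad\mbox{for }0<s\le\ell.
$$
Integrating along the radius, we find $-w_0(x_i)\le C(\ell\beta+\cE)$. As $w(x_i)=0$, we also have
$-w_0(x_i)=m+w_1(x_i)+w_2(x_i)\ge m-C\ell\eta$. This proves \eqref{B}.

\medskip
{\it Proof of \eqref{C}.} Let $x_e\in\pa\Om\cap\pa B_{r_e}$, $\xi=(1+h/r_e)\,x_e$ and
$\xi^*=\rho^2\xi/|\xi|^2$. The Green function of the exterior of $B_\rho$ with pole $\xi$ is
\begin{equation}\label{green}
G(x)=\frac1{|\pa B_1|}\int_{|x-\xi|}^{|\xi||x-\xi^*|/\rho}s^{1-N}\,ds.
\end{equation}
It is harmonic and non-negative for $\rho\le r\le r_e$. On $\pa B_\rho$ we have $G=0$ and $G_r\ge0$.
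For $\rho\le r\le r_e$, the flux $\int_{\pa B_r}G_r$ equals $\vartheta=(\rho/|\xi|)^{N-2}\in[1/2,1]$,
and consequently $\int_{\pa B_r}G\le C\ell$.

We write Green's identity for $u$ and $G$ in $D$, and for $V$ and $G$ in $B_{r_i}\setminus\ovr B_\rho$.
Subtracting, we obtain
\begin{align}
\int_{\pa\Om}G\,u_\nu-\int_{\pa B_{r_i}}G
&=\int_{\pa B_\rho}w\,G_r+\int_{B_{r_i}\setminus B_\rho}G\,\big(f(u)-f(V)\big)
+\int_{\Om\setminus B_{r_i}}G\,f(u)\notag\\
&\le\vartheta\,(m+\ep)+C\ell\eta.\label{G1}
\end{align}

By Lemma \ref{lm:basic}(ii) and H\"older's inequality,
$\int_{\pa\Om\cap B_s(\xi)}|g|\le Cs^{N-1}\psi(s)$. On $\pa\Om$, the upper limit in \eqref{green} is
at most $C$. Fubini's theorem and the monotonicity of $\psi$ then give
\begin{equation}\label{G2}
\int_{\pa\Om}G\,|u_\nu-1|\le C\int_0^C\psi(s)\,ds\le C\cE.
\end{equation}

We compare the two surfaces by means of the unit field $x/r$, in the manner of the weak formulation
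of the dam problem \cite{BKS}. Differentiating \eqref{green}, we see that
$$
x\cdot\na G+\frac{N-2}2\,G=\frac1{2|\pa B_1|}
\left(\frac{|\xi|^2-r^2}{|x-\xi|^N}+\vartheta\,\frac{r^2-|\xi^*|^2}{|x-\xi^*|^N}\right).
$$
Since $r\dv(G\,x/r)=x\cdot\na G+(N-1)G$ and $G\ge0$, the divergence theorem yields
\begin{equation}\label{G3}
\int_{\pa\Om}G-\int_{\pa B_{r_i}}G\ge\int_{\Om\setminus B_{r_i}}\dv\Big(G\,\frac xr\Big)
\ge\frac hC\int_{\Om\setminus B_{r_i}}\frac{dx}{|x-\xi|^N}.
\end{equation}
By Lemma \ref{lm:basic}(iii), $u\ge h/C$ at some point of $\ovr B_{h/2}(x_e)$. By Lemma
\ref{lm:basic}(i), $\Om\cap B_h(x_e)$ then contains a ball of radius $h/C$. This ball does not meet
$B_{r_i}$, and $|x-\xi|\le2h$ in it. So the right-hand side of \eqref{G3} is at least $h/C$. With
\eqref{G1} and \eqref{G2}, this proves \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the theorem fails for some $N$, $p$, $K$ and $\kappa$. Then there are admissible
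triples $(\Om_k,u_k,f_k)$, with $\Om_k$ $\kappa$-connected, such that
\begin{equation}\label{absurd}
r_e-r_i>k\,\cE_k\quad\mbox{for all concentric balls }B_{r_i}\subset\Om_k\subset B_{r_e}.
\end{equation}
As the diameters are bounded, $\cE_k\to0$, and so $\de_k\le C\cE_k\to0$. By Proposition
\ref{prop:compact}, after translations and along a subsequence, $u_k$ converges to a function
$U(|x|)$ that is positive exactly in $B_R$. Here $R\ge2/K$ and $U'(R)=-1$.

Fix $\rho\in(1/K,R)$ with $R-\rho<\ell_0$ and $U'(\rho)<0$. Let $\cO_k$, $\rho_k$ and $M$ be given
by Proposition \ref{prop:sphere}. Let $r_i$ and $r_e$ be the least and the greatest distance from
$\cO_k$ to $\pa\Om_k$. Both tend to $R$, by Proposition \ref{prop:compact}(iii). For large $k$ we
can therefore apply Proposition \ref{prop:shell}, with origin $\cO_k$ and inner radius $\rho_k$. It
gives
$$
r_e-r_i\le C\,(M\de_k+\cE_k)\le C\,(M+1)\,\cE_k,
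$$
which contradicts \eqref{absurd}.
\end{proof}

\begin{remark}
We used $\kappa$-connectedness only to rule out a limit made of several balls, and any condition
with that effect can take its place. For $f\equiv1$ all the limiting balls have radius $Nc$. In that
case Theorem \ref{th:main} thus holds, for $c\in[\min u_\nu,\max u_\nu]$, with
$\kappa$-connectedness replaced by the volume bound $|\Om|\le(2-\kappa)\,|B_{Nc}|$.
\end{remark}

We now show that the first line of \eqref{rates} cannot be improved.

\begin{prop}\label{prop:sharp}
Let $f\equiv1$ and $c=1/N$. Consider the smooth convex domains in any fixed $C^2$ neighborhood of
the unit ball. If $r_e-r_i\le C\|g\|_p^\tau$ holds for all of them, with a suitable choice of
concentric balls and a uniform constant, then $\tau\le1$. If $\tau=1$, then $p>N-1$.
\end{prop}

\begin{proof}
Let $\varphi$ be a smooth even function on $\pa B_1$, and let $\Lambda\varphi$ be the outward normal
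derivative of its harmonic extension to $B_1$. For small $t>0$, the domain
$\Om_t=\{r<1+t\varphi(x/r)\}$ belongs to our class and is symmetric about $0$. By symmetry and
convexity, \eqref{balls} remains true when the center of the balls is moved to $0$. Hence
$r_e-r_i\ge t\osc\varphi$.

The function $u-(1-r^2)/(2N)$ is harmonic in $\Om_t$, with boundary values
$t\varphi/N+t^2\varphi^2/(2N)$. By Schauder's estimates,
$$
g=\frac tN\,(\varphi-\Lambda\varphi)+o(t)\quad\mbox{uniformly, as }t\to0.
$$
This shows that $\tau\le1$. If $\tau=1$, it also gives
$\osc\varphi\le C\|\varphi-\Lambda\varphi\|_{L^p(\pa B_1)}$ for all smooth even $\varphi$. It is
enough to disprove this for $p=N-1$.

If $N\ge3$, the first order operator $\Lambda$ is bounded from $W^{1,N-1}(\pa B_1)$ to
$L^{N-1}(\pa B_1)$, and the former space contains unbounded even functions. If $N=2$, take
$\varphi=\log|x-\xi|+\log|x+\xi|$ with $|\xi|\downarrow1$. On $\pa B_1$ we have
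$2\,\pa_r\log|x-\xi|=1-(|\xi|^2-1)/|x-\xi|^2$. So $\varphi$ and $\Lambda\varphi$ stay bounded in
$L^1$, while $\osc\varphi\to\infty$.
\end{proof}

Finally, for $p<N-1$ a bound on the regularity of $\pa\Om$ improves the rate. The use of
interpolation for this purpose follows \cite{MP2} and \cite{GP}; the latter deals with Alexandrov's
theorem.

\begin{corollary}\label{cor:smooth}
In Theorem \ref{th:main}, let $1\le p<N-1$ and let $\Om$ be of class $C^{2,\al}$, $0<\al<1$. Then
$$
r_e-r_i\le C\,\|u_\nu-c\|_p^{\tau},\qquad\tau=\frac{2+\al}{1+\al+(N-1)/p},
$$
where $C$ depends on $N$, $p$, $K$, $\al$ and the $C^{2,\al}$ regularity of $\Om$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:kappa}(b) controls $\kappa$. As before, we may assume that
$c\in[\min u_\nu,\max u_\nu]$. By Schauder's estimates, $\|g\|_{C^{1,\al}(\pa\Om)}\le C$. The
Gagliardo--Nirenberg inequality on $\pa\Om$ reads
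$$
\|g\|_\infty\le C\,\|g\|_p^{\theta}\,\|g\|_{C^{1,\al}(\pa\Om)}^{1-\theta},\qquad
\theta=\frac{1+\al}{1+\al+(N-1)/p}.
$$
Inserting it in the last line of \eqref{rates} gives the exponent
$\theta+(1-\theta)\,p/(N-1)=\tau$.
\end{proof}

\begin{remark}
For the torsion problem, barriers bound $K$ in terms of $N$, $d_\Om$ and the radii of the interior
and exterior touching spheres. With $p=2$, \eqref{rates} then recovers the rates of \cite{MP2} for
$N=2$ and $N=3$. For $N\ge4$, Corollary \ref{cor:smooth} gives the exponent
$$
\frac{4+2\al}{N+1+2\al}>\frac4{N+1}.
$$
\end{remark}

\end{document}
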